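\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{quoted}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\Ub}{\overline{\mathscr U}}
\newcommand{\Vb}{\overline{\mathscr V}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Rm}{\mathcal R}
\newcommand{\Lo}{\mathscr L}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hy}[1]{\mathbf{H#1}}
\newcommand{\Cn}[1]{\mathbf{C#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Smoothness of near-field refractors]{A necessary and sufficient condition for the smoothness of near-field refractors}
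\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the near-field refractor problem with a point source. We give a necessary and sufficient condition for all weak solutions with smooth positive data to be smooth in a given open region of space. The result covers every ratio $\kappa\ne0,\pm1$ of the refractive indices, every dimension, and ovals supporting from either side. The condition consists of the R-convexity of the target and an explicit, non-strict inequality for the second fundamental form of the receiver. No convexity of the aperture is assumed. The inequality involves chords of Cartesian ovals, and the MTW condition is its limit as the chord shrinks to a point. We show that the strict MTW condition and R-convexity do not in general imply $C^1$ regularity, and we identify cases in which the criterion reduces to the weak MTW condition.
\end{abstract}

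\maketitle
{\small\tableofcontents}

\section{Introduction}

A source at the origin $O$ of $\R^{n+1}$, $n\ge2$, emits light with density $f$ through a domain $\U\subset\Sn$, the aperture. The receiver is a smooth hypersurface $\Sigma$ with unit normal $\nu$ and second fundamental form $\II$, where $\II(\dot Z,\dot Z)=\ddot Z\cdot\nu$ for curves in $\Sigma$. The target is a domain $\V\Subset\Sigma$, equal to the interior of its closure. It carries a density $g$ with
\begin{equation}\label{mass}
\int_\U f=\int_\V g .
\end{equation}
The source and the target lie in media of refractive indices $n_1$ and $n_2$. We allow any ratio
\[
\kappa=n_1/n_2\in\R\setminus\{0,1,-1\}.
\]

For $Z\in\Sigma$ and $M\ne O,Z$ we write
\[
\rho=|M|,\quad X=\frac M\rho,\quad t=|Z-M|,\quad Y=\frac{Z-M}t,\quad c=X\cdot Y,\quad F_Z(M)=\kappa\rho+t .
\]
Primes denote the same quantities for a second point $M'$. The level sets of $F_Z$ are the Cartesian ovals with focus $Z$. We use the following geometric conditions.
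\begin{itemize}
\item[$\Hy1$] $(c-\kappa)(1-\kappa c)>0$. By Snell's law, this says that the oval refracts the direction $X$ into $Y$.
\item[$\Hy2$] $Y\cdot\nu(Z)>0$, so the refracted ray meets the receiver transversally.
\item[$\Hy3$] The map $Z\mapsto Y$ is injective on $\Vb$, so the target does not shade itself.
\item[$\Hy4$] $Z\cdot\nu(Z)\neq0$ on $\Vb$, so the target is locally a radial graph.
\end{itemize}
Condition $\Hy4$ is assumed throughout. A pair $(M,Z)$ is \emph{admissible} if $\Hy1$ and $\Hy2$ hold. We let $\A$ be the set of points $M$ which satisfy $\Hy3$ and are admissible with every $Z\in\Vb$.

Fix $\sigma\in\{1,-1\}$. For a continuous radial graph $\Gamma=\{\rho(X)X:X\in\Ub\}$ put
\[
\Rm(X)=\{Z\in\Vb:\ \sigma F_Z|_\Gamma\text{ attains its maximum at }\rho(X)X\}.
\]
We call $\Gamma$ a \emph{refractor} of type $\sigma$ if $\Rm(X)\ne\emptyset$ for all $X$. For $\kappa>0$, a refractor of type $1$ lies inside its supporting ovals, as in \cite{GH,KS}, and one of type $-1$ lies outside them, as in \cite{GT}. A refractor is a \emph{weak solution} if
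\begin{equation}\label{energy}
\int_Ef=\int_{\Rm(E)}g\qquad\text{for all Borel sets }E\subset\U .
\end{equation}

A point $M\in\A$ with $X\in\U$ is \emph{proper} if every oval through $M$ with focus in $\Vb$ meets every ray with direction in $\Ub$ at a point of $\A$. This is an existence hypothesis: for any data there is a weak solution through each proper point (Proposition \ref{prop:exist}). Under the usual visibility conditions, all points near $O$ in the cone over $\U$ are proper (Remark \ref{rem:small}).

The regularity of $\Gamma$ is governed by three explicit quantities. For $\tau\in T_Z\Sigma$ let
\begin{gather}
N(M,Z)=\frac{Y-\kappa X}{c-\kappa},\qquad
q(M,M')=\frac{|M-M'|^2-(\rho-\rho')^2}{|M-M'|^2-\kappa^2(\rho-\rho')^2},\notag\\
\K(M,Z,\tau,q)=\frac{\kappa\,\big(|\tau|^2-(Y\cdot\tau)^2\big)}{1-\kappa c}\left(\frac{X\cdot\nu}t+q\,\frac{Y\cdot\nu}\rho\right)-\II(\tau,\tau).\label{defK}
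\end{gather}
We consider two conditions at a point $M$.
\begin{itemize}
\item[$\Cn1$] The set $N(M,\Vb)$ is convex. This is the R-convexity of the target with respect to $M$.
\item[$\Cn2$] Let $Z\in\Vb$, and let $M'\neq M$ be a point of $\A$ with $X'\in\U$ and $F_Z(M')=F_Z(M)$. Then
\[
\sigma\K\big(M,Z,\tau,q(M,M')\big)\ge0\qquad\text{for all }\tau\in T_Z\Sigma\text{ with }\tau\perp Y'-Y .
\]
\end{itemize}
An \emph{R-curve} for $M$ is a curve $Z_\theta$ in $\Sigma$ along which $N(M,Z_\theta)$ is affine and nonconstant. It is an \emph{R-segment} if $\theta$ runs over $[0,1]$ and the curve lies in $\Vb$.

The plan of the paper is the following. Section \ref{sec:prelim} contains an exact identity for the ovals along an R-curve. In Section \ref{sec:A3} we deduce from it the meaning of $\Cn2$.

\begin{theorem}\label{thm:mp}
{\rm(a)} Let $M$ be proper and satisfy $\Cn1$. Then $\Cn2$ is equivalent to the following maximum principle. If $Z_\theta$ is an R-segment, $M'\in\A$, $X'\in\Ub$, and
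\begin{equation}\label{mp}
\sigma F_{Z_\theta}(M')\le\sigma F_{Z_\theta}(M)
\end{equation}
holds for $\theta=0,1$, then it holds for all $\theta\in[0,1]$.

{\rm(b)} At an admissible pair $(M,Z)$, the values of the Ma--Trudinger--Wang tensor on pairs of nonzero orthogonal vectors are positive multiples of the numbers $\sigma\K(M,Z,\tau,q_\xi)$, where $\tau,\xi\neq0$ and
\begin{equation}\label{config}
\xi\cdot N=0,\qquad \xi\cdot\tau=(Y\cdot\xi)(Y\cdot\tau),\qquad q_\xi=\frac{|\xi|^2-(X\cdot\xi)^2}{|\xi|^2-\kappa^2(X\cdot\xi)^2}.
\end{equation}
The weak MTW condition A3w is the limit of $\Cn2$ as $M'\to M$. In particular $\Cn2$ implies it.
\end{theorem}

In Section \ref{sec:exist} we construct weak solutions, among them singular ones, and in Section \ref{sec:reg} we prove regularity. Together they give our main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\kappa\neq0,\pm1$, $\sigma=\pm1$, and let $B$ be an open set of proper points. The following are equivalent.
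\begin{itemize}
\item[(i)] $\Cn1$ and $\Cn2$ hold at every point of $B$.
\item[(ii)] For all positive $f\in C^\infty(\Ub)$, $g\in C^\infty(\Vb)$ with \eqref{mass}, every weak solution is $C^\infty$ in $B$.
\item[(iii)] For all such $f,g$, every weak solution is differentiable in $B$.
\end{itemize}
Under {\rm(i)}, weak solutions are $C^1$ in $B$ whenever $f,g$ lie between two positive constants, and $C^3$ in $B$ if $f,g$ are also locally $C^{1,1}$.
\end{theorem}

Equality is allowed in $\Cn2$, so no borderline case is left open. The conditions are imposed only at points $M\in B$, and the aperture is an arbitrary domain.

In Section \ref{sec:cases} we first give a condition which refers neither to the aperture nor to the part of $\Gamma$ outside $B$. Let $I_\kappa=[0,1]$ if $|\kappa|<1$, and $I_\kappa=[1,\infty)$ if $|\kappa|>1$.

\begin{theorem}\label{thm:free}
Let $B\subset\A$ be open. Suppose that every $M\in B$ satisfies $\Cn1$ and
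\begin{equation}\label{allq}
\sigma\K(M,Z,\tau,q)\ge0\qquad\text{for all }Z\in\Vb,\ \tau\in T_Z\Sigma,\ q\in I_\kappa .
\end{equation}
Then the regularity conclusions of Theorem \ref{thm:main} hold at the interior points in $B$ of every weak solution, over any aperture. Condition \eqref{allq} reads
\begin{align}
\II(\tau,\tau)&\le\frac{\kappa\,X\cdot\nu}{t(1-\kappa c)}\big(|\tau|^2-(Y\cdot\tau)^2\big)&&\text{if }\sigma=1,\ 0<\kappa<1,\label{inner}\\
\II(\tau,\tau)&\ge\frac{\kappa\,Z\cdot\nu}{\rho t(1-\kappa c)}\big(|\tau|^2-(Y\cdot\tau)^2\big)&&\text{if }\sigma=-1,\ \kappa>0.\label{outer}
\end{align}
If $\sigma=-1$, $\kappa>0$ and $n\ge3$, then at a proper point \eqref{outer}, $\Cn2$ and A3w are equivalent.
\end{theorem}

One might expect that $\Cn2$ can always be replaced by the MTW condition. This is false.

\begin{theorem}\label{thm:ex}
Let $0<\kappa<1$. There are weak solutions with smooth positive data, whose target is a spherical cap, with the following properties.
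\begin{itemize}
\item[(a)] For $\sigma=1$ and any $n\ge2$: the aperture is a spherical cap, and $\Gamma$ fails to be differentiable at a point near which $\Cn1$ and the strict MTW condition hold, the latter for all $Z\in\Vb$.
\item[(b)] For $\sigma=-1$ and $n=2$: the aperture is an annulus, and $\Gamma$ has an interior point of non-differentiability, although these two conditions hold in a neighbourhood of all of $\Gamma$.
\end{itemize}
\end{theorem}

Weak solutions were constructed by Guti\'errez and Huang \cite{GH}; for negative indices see \cite{JS}. Karakhanyan and Sabra \cite[Theorems 3 and 4]{KS} obtain local $C^2$ regularity for $0<\kappa<1$, $\sigma=1$ and $C^2$ densities. They assume R-convexity with respect to the whole cone over $\U$ and, in our notation, $\II\le0$ and $X\cdot\nu>0$. This is a special case of \eqref{inner}, and their computation of the MTW tensor agrees with Theorem \ref{thm:mp}(b). Concavity of the receiver is thus not necessary. Near the source it can be dropped altogether (Remark \ref{rem:small}).

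Guti\'errez and Tournier \cite{GT} prove $C^{1,\alpha}$ estimates for $\kappa>1$ and $\sigma=-1$. They require $\rho/t$ to be small, and their curvature hypothesis amounts to $\K\le0$ for some $q<\kappa^{-2}$. Condition \eqref{outer} is the weaker inequality with $q=1$. Their hypothesis is formulated as concavity along R-curves, and our Proposition \ref{prop:id} is an exact form of that idea.

The dependence of regularity on the position of the surface was discovered for reflectors by Karakhanyan and Wang \cite{KW}; for refraction of a parallel beam see \cite{K}. Reflection corresponds to $\kappa=1$, where $q\equiv1$, so the chords play no role there.

The general theory of generated Jacobian equations \cite{T1,T2,GK,R1,R2} extends the results of \cite{MTW,L,TW,KM} on optimal transport. It derives the maximum principle from the MTW condition on a set containing the generalised segments between points of the source. Under A3w it obtains strict convexity from global convexity hypotheses on the domains. Such hypotheses are not available in Theorem \ref{thm:main}. We show instead that the dual maximum principle for ovals is automatically strict (Proposition \ref{prop:dual}), which gives strict convexity by a local argument. The step from strict convexity to smoothness is quoted from \cite{R1,T2}. The construction of singular solutions from two point masses and the volume comparison in Proposition \ref{prop:strict} follow ideas of Loeper \cite{L}; see also \cite{TW}. We do not treat boundary regularity.

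\medskip
\noindent\textbf{List of notations}
\begin{align*}
\eps&=-1\ \text{ if }\kappa>1,\quad \eps=1\ \text{ otherwise},& u&=\sigma\eps\rho,\\
H(X,Z,u)&=\sigma F_Z(\rho X),& p&=Y-(Y\cdot\nu)\nu\in T_Z\Sigma,\\
D&=M'-M,& s&=\rho'-\rho .
\end{align*}

\section{Preliminaries and main formulae}\label{sec:prelim}

We describe a point $\rho X$ by the pair $(X,u)$. Under $\Hy1$, both $c-\kappa$ and $1-\kappa c$ have the sign $\eps$.

\subsection{The ovals}

\begin{lemma}\label{lem:oval}
\begin{itemize}
\item[(a)] For fixed $X,Z$ the admissible values of $u$ form an interval, on which $H_u=-|c-\kappa|$. Hence the admissible part of the oval $\{H=z\}$ is the graph of a smooth function $u=G(X,Z,z)$.
\item[(b)] Let $w_Z$ be this function for the oval through $M$. Then $\nabla w_Z(X)=u\,(X-N(M,Z))$. The map $Z\mapsto N(M,Z)$ is a local diffeomorphism into the hyperplane $\{N\cdot X=1\}$. It is injective on $\Vb$ if $M\in\A$.
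\item[(c)] For fixed $Z$, the map $M\mapsto(p,F_Z(M))$ is an injective local diffeomorphism on the set of admissible $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\partial_\rho F_Z=\kappa-c$, and $c$ is nonincreasing in $\rho$. Condition $\Hy1$ says that $c>\kappa$ if $|\kappa|<1$ and $c>1/\kappa$ if $|\kappa|>1$. Condition $\Hy2$ confines $M$ to a half-space.

(b) Since $\nabla F_Z=\kappa X-Y$, the vector $N$ is normal to the oval, and $N\cdot X=1$. This gives the formula. We have $Y\cdot N=(1-\kappa c)/(c-\kappa)>0$, so $Y$ is the point at which the line $\kappa X+\R N$ leaves the unit ball, transversally. Thus $Y\mapsto N$ is an injective local diffeomorphism. Now use $\Hy2$ and $\Hy3$.

(c) By $\Hy2$, $p$ determines $Y$ smoothly. The function $t\mapsto\kappa|Z-tY|+t$ is convex or concave. Its derivative $1-\kappa c$ has the sign $\eps$ at admissible points, so it takes each value at most once among them.
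\end{proof}

By compactness of $\Vb$, the set $\A$ is open, and $\Hy3$ persists on a neighbourhood of $\Vb$ in $\Sigma$, locally uniformly in $M$. By the implicit function theorem the set of proper points is open too. If $(M',Z)$ is admissible and $w_Z(X')$ is defined, then (a) gives
\begin{equation}\label{order}
\sigma F_Z(M')\le\sigma F_Z(M)\iff u'\ge w_Z(X').
\end{equation}

\begin{lemma}\label{lem:refr}
Let $\Gamma$ be a refractor, with height function $u$.
\begin{itemize}
\item[(a)] Any two points of $\Gamma$ lie on a common oval with focus in $\Vb$. In particular $|\kappa s|\le|D|$.
\item[(b)] If $M\in\Gamma\cap\A$ and $X\in\U$, then $u$ is semiconvex near $X$, and $\partial u(X)$ is the convex hull of $\{\nabla w_Z(X):Z\in\Rm(X)\}$. If $u$ is differentiable at $X$, then $\Rm(X)$ is a single point $T(X)$.
\item[(c)] If $M_0$ is proper, then the union $\mathcal E$ of the graphs of its functions $w_Z$, $Z\in\Vb$, over $\Ub$ is a compact subset of $\A$. All refractors through $M_0$ lie in $\mathcal E$, and they are uniformly Lipschitz.
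\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $Z\mapsto\sigma(F_Z(M')-F_Z(M))$ is nonpositive on $\Rm(X)$ and nonnegative on $\Rm(X')$. So it vanishes somewhere on the connected set $\Vb$, and there $|\kappa s|=|t-t'|\le|D|$.

(b) By \eqref{order}, near $X$ the function $u$ is touched from below at each point by an oval, with uniform $C^2$ bounds. So it is semiconvex. At a point of differentiability, the gradient determines the focus by Lemma \ref{lem:oval}(b). Finally, $\partial u(X)$ is the convex hull of the limits of gradients, and $\Rm$ has closed graph.

(c) The set $\mathcal E$ is compact because $w_Z(X)$ is continuous in $(X,Z)$. A point of $\Gamma\cap\A$ lies in $\mathcal E$, by (a) and Lemma \ref{lem:oval}(a). Hence $\Gamma\cap\mathcal E=\Gamma\cap\A$ is both closed and open in the connected set $\Gamma$, and it contains $M_0$. The Lipschitz bound follows from \eqref{order}, since the ovals through points of $\mathcal E$ are uniformly smooth graphs over balls of a fixed radius.
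\end{proof}

\subsection{The main identity}

\begin{proposition}\label{prop:id}
Let $Z_\theta$ be an R-curve for $M$, with $(M,Z_\theta)$ admissible, and let $\tau=\dot Z_\theta$. For any point $M'$ put
\[
\phi(\theta)=F_{Z_\theta}(M')-F_{Z_\theta}(M),\qquad P=(t+t'-\kappa s)\,\phi,\qquad r=t\,|c-\kappa| .
\]
Then
\begin{equation}\label{identity}
t\,(Y\cdot\nu)\;r\,\frac{d^2}{d\theta^2}\Big(\frac Pr\Big)=\big(|D|^2-\kappa^2s^2\big)\,\K\big(M,Z_\theta,\tau,q(M,M')\big).
\end{equation}
The right side is linear in $|D|^2-\kappa^2s^2$ and $|D|^2-s^2$, and is understood in this way when the former vanishes.

If $M'\neq M$, $(M',Z_\theta)$ is admissible, and $\phi=\dot\phi=0$ at $\theta$, then
\begin{equation}\label{double}
\ddot\phi=\frac{|Y'-Y|^2}{2\,Y\cdot\nu}\,\K\big(M,Z_\theta,\tau,q(M,M')\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $W=Z_\theta-M=tY$. Since $\phi=t'-t+\kappa s$ and $t'=|W-D|$,
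\[
P=t'^2-(t-\kappa s)^2=|D|^2-\kappa^2s^2-2D\cdot W+2\kappa st .
\]
From $|M+D|=\rho+s$ we get $2\rho(s-X\cdot D)=|D|^2-s^2$. Hence
\begin{equation}\label{P}
P=\big(|D|^2-\kappa^2s^2\big)+\frac\kappa\rho\big(|D|^2-s^2\big)\,t-2D\cdot(W-\kappa tX).
\end{equation}
Consider the operator $\Lo\psi=r(\psi/r)''=\ddot\psi+\beta\dot\psi+\alpha\psi$, where $\alpha=\Lo1$. We have $W-\kappa tX=\eps rN$, and $N$ is affine in $\theta$. So $\Lo$ annihilates the last term of \eqref{P}, and
\begin{equation}\label{LW}
\Lo W=\kappa\,(\Lo t)\,X .
\end{equation}
Now $t=Y\cdot W$, $\dot t=Y\cdot\dot W$ and $\ddot t=Y\cdot\ddot W+(|\tau|^2-(Y\cdot\tau)^2)/t$. Taking the scalar product of \eqref{LW} with $Y$, and then with $\nu$, we find
\[
\Lo t=\frac{|\tau|^2-(Y\cdot\tau)^2}{t(1-\kappa c)},\qquad
\II(\tau,\tau)+\alpha\,t\,(Y\cdot\nu)=\kappa\,(X\cdot\nu)\,\Lo t .
\]
Substituting these values in $\Lo P=(|D|^2-\kappa^2s^2)\alpha+\frac\kappa\rho(|D|^2-s^2)\Lo t$ gives \eqref{identity}.

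If $\phi=\dot\phi=0$, then $\kappa s=t-t'$. Therefore $\Lo P=2t'\ddot\phi$ and
\[
|D|^2-\kappa^2s^2=|D|^2-(t-t')^2=tt'\,|Y-Y'|^2 .
\]
This is positive by Lemma \ref{lem:oval}(c), and \eqref{double} follows.
\end{proof}

The last formula also shows that $q(M,M')$ is well defined in $\Cn2$, and that it belongs to $I_\kappa$.

\section{The maximum principle and the A3 condition}\label{sec:A3}

\subsection{Proof of Theorem \ref{thm:mp}}
Let $Z_\theta$ be an R-curve for $M$, and write $w_\theta=w_{Z_\theta}$. Let $M'$ be the point of the graph of $w_\theta$ over $X'\neq X$. Differentiate $H(X',Z_\theta,w_\theta(X'))=\sigma F_{Z_\theta}(M)$ in $\theta$. We obtain
\begin{equation}\label{w1}
|c'-\kappa|\,\dot w_\theta(X')=\sigma\,(Y'-Y)\cdot\tau=\sigma\,(p'-p)\cdot\tau .
\end{equation}
Where this vanishes, a second differentiation and \eqref{double} give
\begin{equation}\label{w2}
\ddot w_\theta(X')=\frac{|Y'-Y|^2}{2\,|c'-\kappa|\,Y\cdot\nu}\;\sigma\K\big(M,Z_\theta,\tau,q(M,M')\big).
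\end{equation}

(a) By \eqref{order}, the maximum principle says that along every R-segment
\begin{equation}\label{quasi}
w_\theta\le\max(w_0,w_1)\quad\text{on }\Ub .
\end{equation}

Suppose \eqref{quasi} holds. For $Z\in\V$ and $\tau\neq0$, take a short R-segment passing through $Z$ with velocity $\tau$. If the inequality in $\Cn2$ failed, then \eqref{w1} and \eqref{w2} would give a strict local maximum of $\theta\mapsto w_\theta(X')$. This contradicts \eqref{quasi}. The case $Z\in\partial\V$ follows by continuity with $X'$ fixed. Indeed $p'\ne p$, so $\tau$ can be approximated by vectors satisfying the orthogonality constraint.

Conversely, suppose that $\Cn2$ holds and \eqref{quasi} fails. Then it fails on a nonempty open set $\U'\subset\U\setminus\{X\}$. By \eqref{w1} and Lemma \ref{lem:oval}(c), $\nabla_{X'}\dot w_\theta\ne0$ wherever $\dot w_\theta=0$. So $\{\dot w=0\}$ is a smooth hypersurface of $\U'\times(0,1)$. The critical points of its projection to $\U'$ are the points with $\ddot w=0$. By Sard's theorem there is $X'\in\U'$ for which all critical points of $\theta\mapsto w_\theta(X')$ in $(0,1)$ are nondegenerate. At an interior maximum we then have $\ddot w_\theta(X')<0$, contrary to \eqref{w2} and $\Cn2$.

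(b) Use local coordinates $x$ on $\Sn$, with $x=0$ at $X$. The matrix $A(v)$ in the MTW condition is the Hessian at $0$ of the oval through $M$ with gradient $v$. The condition A3w is
\[
D_{v_kv_l}A_{ij}\,\zeta_i\zeta_j\eta_k\eta_l\ge0\qquad\text{for }\zeta\perp\eta .
\]
By Lemma \ref{lem:oval}(b), along an R-curve through $Z=Z_0$ we have $Dw_\theta(0)=v+\theta\eta$, and $\tau\mapsto\eta$ is a linear isomorphism. Since $w_\theta(0)$ is constant, at $\theta=0$ we get
\[
\dot w(x)=\eta\cdot x+O(|x|^2),\qquad \ddot w(x)=\tfrac12D_{v_kv_l}A_{ij}\,x_ix_j\eta_k\eta_l+O(|x|^3).
\]
Divide \eqref{w2} by $|x|^2$, and let $x\to0$ along the hypersurface $\{\dot w=0\}$ in a unit direction $\zeta\perp\eta$. Then $(M'-M)/|x|$ tends to a vector $\xi\neq0$ tangent to the oval, and
\[
\frac{Y'-Y}{|x|}\to-\frac{\xi-(Y\cdot\xi)Y}t\neq0,\qquad q(M,M')\to q_\xi .
\]
By \eqref{w1}, the directions $\zeta\perp\eta$ correspond exactly to the directions $\xi$ in \eqref{config}. \qed

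\subsection{Strictness of the dual condition}
Fix $Z\in\Vb$ and an oval with focus $Z$. By Lemma \ref{lem:oval}(c) we can parametrise its admissible part as $M(p)$. For $\tau\in T_Z\Sigma$ put
\[
\gamma_\tau(p)=\frac{|\tau|^2-(p\cdot\tau)^2}{t(p)}+\sqrt{1-|p|^2}\;\II(\tau,\tau).
\]
This is the Hessian along $\Sigma$ of the distance to $M(p)$. The next proposition is the only place where $\Hy4$ is needed.

\begin{proposition}\label{prop:dual}
Suppose that $M(p)$ is defined, is proper and satisfies $\Cn2$ for every $p$ in a segment $S$. If $\tau\ne0$ is orthogonal to $S$, then $\sigma\gamma_\tau$ is strictly convex on $S$.
\end{proposition}

\begin{proof}
Let $p\ne p'$ be in $S$, and put $M=M(p)$, $M'=M(p')$. Take the R-curve for $M$ through $Z$ with velocity $\tau$. Its acceleration $\ddot Z$ does not depend on $p'$. At $Z$ we have $\phi=\dot\phi=0$. Computing $\ddot\phi$ directly and comparing with \eqref{double}, we get
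\[
\gamma_\tau(p')-\gamma_\tau(p)+(p'-p)\cdot\ddot Z=\frac{|Y'-Y|^2}{2\,Y\cdot\nu}\,\K\big(M,Z,\tau,q(M,M')\big).
\]
By $\Cn2$, the function $\sigma\gamma_\tau|_S$ has an affine support at every point. Hence it is convex.

Suppose it is affine on an open subsegment $S'$. Then it coincides with its supports there, so $\K(M,Z,\tau,q(M,M'))=0$ for all $p\neq p'$ in $S'$. The coefficient of $q$ in \eqref{defK} is not zero, so $q(M,M')$ does not depend on $M'$. As $q$ is symmetric, it is constant on such pairs. Since $\kappa^2\neq1$, this means that
\[
\big||M|-|M'|\big|=\lambda\,|M-M'|\qquad\text{on the arc }M(S')
\]
for a constant $\lambda\ge0$.

If $\lambda>0$, any three points of the arc, ordered by $|M|$, give equality in the triangle inequality. So the arc is a straight segment on which $|M|$ is affine, and it lies on a ray from $O$. This contradicts Lemma \ref{lem:oval}(a).

If $\lambda=0$, then $\rho$ and hence $t$ are constant on the arc. So
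\[
\frac{|Z|^2+t^2-\rho^2}{2t}=Z\cdot Y=Z\cdot p+(Z\cdot\nu)\sqrt{1-|p|^2}
\]
is constant on $S'$. This is impossible, because $Z\cdot\nu\ne0$ and the square root is strictly concave.
\end{proof}

\section{Existence of regular and singular weak solutions}\label{sec:exist}

In this section $M_0=(X_0,u_0)$ is a proper point, $w_Z$ denotes the ovals through $M_0$, and $f\in C^\infty(\Ub)$ is positive. By Lemma \ref{lem:refr}, a refractor through $M_0$ has a map $T$ defined almost everywhere in $\U$. We write $T_\#f$ for the image of the measure $f\,dX$.

\subsection{Solutions through a given point}
We use the method of supporting ovals, as in \cite{GH,T1}. We include the proof because we need both types and all $\kappa$.

\begin{proposition}\label{prop:exist}
The refractors through $M_0$ form a compact subset of $C(\Ub)$, on which $T_\#f$ is weakly continuous. Every measure $\mu\ge0$ on $\Vb$ of mass $\int_\U f$ equals $T_\#f$ for one of them. If $\mu$ has a density $g$, this refractor is a weak solution.
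\end{proposition}

\begin{proof}
The family is precompact by Lemma \ref{lem:refr}(c). If $u_j\to u$, $X_j\to X$ and $Z^j\in\Rm_j(X_j)$, then every limit point of $Z^j$ lies in $\Rm(X)$. So $u$ is a refractor and $T_j\to T$ almost everywhere. This proves the first assertion. It also reduces the second to the case $\mu=\sum\mu_i\delta_{Z_i}$, a finite sum with $\mu_i>0$.

Let $z_i^0=\sigma F_{Z_i}(M_0)$, and consider the vectors $z$ with $\min_i(z_i-z_i^0)=0$. Define $u_z(X)$ by
\begin{equation}\label{uz}
\max_i\big(H(X,Z_i,u_z(X))-z_i\big)=0,\qquad \min_{Z\in\Vb}w_Z(X)\le u_z(X)\le\max_{Z\in\Vb}w_Z(X).
\end{equation}
This interval corresponds to points of $\mathcal E$. On it, the maximum in \eqref{uz} is strictly decreasing in $u$, nonnegative at the left end and nonpositive at the right end. So $u_z$ is well defined and continuous in $(X,z)$, and it is a refractor through $M_0$.

Let $C_i(z)$ be the set where the $i$-th term in \eqref{uz} vanishes. Then $T=Z_i$ almost everywhere on $C_i(z)\cap\U$. Hence the masses $m_i(z)=\int_{C_i(z)\cap\U}f$ are continuous in $z$ and add up to $\int_\U f$. When $z_i$ increases, the sets $C_k$, $k\neq i$, can only grow.

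Let $S$ be the set of those $z$ for which $m_i(z)\ge\mu_i$ whenever $z_i>z_i^0$. It contains $z^0$ and is closed. It is bounded, since $m_i(z)>0$ implies $z_i\le\max_{\mathcal E}\sigma F_{Z_i}$. Choose $z\in S$ maximising $\sum z_i$. If $m_i(z)>\mu_i$ for some $i$, then $m_k(z)<\mu_k$ for some $k\neq i$, and so $z_k=z_k^0$. We could then increase $z_i$ a little and remain in $S$. Hence $m_i(z)\le\mu_i$ for all $i$, and equality follows.

The last assertion is proved as in \cite{KS}. The function $u^*(Z)=\max_\Gamma\sigma F_Z$ is Lipschitz on $\Sigma$. If it is differentiable at $Z\in\Rm(X)$, then its gradient is $\sigma p$, which determines $X$ by Lemma \ref{lem:oval}(c). So the points of $\Vb$ with two preimages form a null set. Its preimage under $T$ is also null, because $\mu$ has a density. Therefore $T^{-1}(\Rm(E))$ and $E$ differ by a null set, and \eqref{energy} follows.
\end{proof}

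\subsection{Necessity of the conditions}

\begin{proposition}\label{prop:nec}
Suppose that $\Cn1$ or $\Cn2$ fails at $M_0$, and let $B$ be a neighbourhood of $M_0$. Then there are a positive $g\in C^\infty(\Vb)$ with \eqref{mass}, and a weak solution through $M_0$ which is not differentiable at some interior point in $B$.
\end{proposition}

\begin{proof}
Assume the contrary. Take distinct $Z_0,Z_1\in\Vb$, and let $u_*=\max(w_{Z_0},w_{Z_1})$. This is the refractor $u_{z^0}$ of \eqref{uz} for these two foci. Let $\mu_*$ be its image measure. Choose smooth positive $g_j$ with \eqref{mass} converging weakly to $\mu_*$, and weak solutions $u_j$ through $M_0$ given by Proposition \ref{prop:exist}. A subsequence converges to a refractor $u_\infty$ through $M_0$ with image measure $\mu_*$.

We claim that $u_\infty=u_*$. The set $\Rm_\infty(X)$ contains $Z_0$ or $Z_1$ for almost every $X$, and hence for every $X\in\Ub$. So $u_\infty=u_z$, where $z_i$ is the maximum of $\sigma F_{Z_i}$ on its graph. Suppose that $z\neq z^0$, say $z_1>z_1^0$ and $z_0=z_0^0$. Then $C_0(z)$ contains both $C_0(z^0)$ and a neighbourhood of $X_0$. Since $\nabla w_{Z_0}(X_0)\ne\nabla w_{Z_1}(X_0)$, this neighbourhood has an open subset on which $w_{Z_1}>w_{Z_0}$. Hence $m_0(z)>m_0(z^0)$, a contradiction.

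Use coordinates with $x=0$ at $X_0$, and let $v$ be a point of the segment from $Dw_{Z_0}(0)$ to $Dw_{Z_1}(0)$. For large $C$, the function $u_*-v\cdot x+C|x|^2$ has a strict local minimum at $0$. So $u_j-v\cdot x+C|x|^2$ has a local minimum at a point $x_j\to0$. By assumption $u_j$ is differentiable at $x_j$ for large $j$, and then $Du_j(x_j)\to v$. A limit point $Z\in\Vb$ of $T_j(x_j)$ satisfies
\[
Dw_Z(0)=v,\qquad w_Z\le u_*\ \text{ on }\Ub .
\]
As $Z_0,Z_1$ and $v$ were arbitrary, $\Cn1$ and \eqref{quasi} hold at $M_0$. By Theorem \ref{thm:mp}(a), so does $\Cn2$. This contradicts the hypothesis.
\end{proof}

\section{Regularity of weak solutions}\label{sec:reg}

The balance condition \eqref{mass} is not used in this section.

\subsection{From local to global supports}

\begin{lemma}\label{lem:locglob}
Let $\Gamma$ be a refractor and $M\in\Gamma\cap\A$, with $X\in\U$. Suppose that $N(M,\Rm(X))$ is convex. If $Z\in\Sigma$ lies in $\Vb$ or sufficiently near it, and $\sigma F_Z|_\Gamma$ has a local maximum at $M$, then $Z\in\Rm(X)$. The required nearness is locally uniform in $M$.
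\end{lemma}

\begin{proof}
By \eqref{order}, $\nabla w_Z(X)\in\partial u(X)$. By Lemma \ref{lem:refr}(b) and the convexity assumption, $N(M,Z)=N(M,\tilde Z)$ for some $\tilde Z\in\Rm(X)$. Since $N(M,\cdot)$ is injective near $\Vb$, we get $Z=\tilde Z$.
\end{proof}

For the rest of this section, $B$ satisfies (i) of Theorem \ref{thm:main}, and $\Gamma$ is a refractor satisfying \eqref{energy}, with $f,g$ between two positive constants. We fix $M_0\in\Gamma\cap B$. By Lemma \ref{lem:refr}(c), $\Gamma\subset\A$. So Theorem \ref{thm:mp}(a) shows that $N(M,\Rm(X))$ is convex at every $M\in\Gamma\cap B$, and Lemma \ref{lem:locglob} applies at these points.

\subsection{Strict convexity}

\begin{proposition}\label{prop:strict}
There is a neighbourhood $\Omega_0$ of $X_0$ such that the sets $\Rm(X)$, $X\in\Omega_0$, are pairwise disjoint and contained in $\V$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:oval}(c) and the compactness of $\Vb$, we can choose $\Omega_0$ with the following property. If two points of $\Gamma$ over $\Omega_0$ lie on an oval with focus in $\Vb$, with parameters $p_0$ and $p_1$, then $M(p)$ is defined and lies in $B$ for all $p\in[p_0,p_1]$.

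Suppose that $Z_0$ belongs to the images of two distinct such points $M(p_0)$, $M(p_1)$. Let $\eta=p_1-p_0$ and $p_\theta=p_0+\theta\eta$. For $\theta\in[\frac14,\frac34]$ put
\[
\Phi(Z,p)=\sigma\,(F_Z-F_{Z_0})(M(p)),\qquad m(Z,\theta)=\max_{i=0,1}\Phi(Z,p_i)-\Phi(Z,p_\theta).
\]
Note that $F_{Z_0}(M(p))$ is constant. We claim that for some $a>0$,
\begin{equation}\label{growth}
m(Z,\theta)\ge a\,|Z-Z_0|^2\qquad\text{for }Z\in\Vb,\ \theta\in[\tfrac14,\tfrac34].
\end{equation}

\emph{Step 1: $Z$ near $Z_0$.} Let $\tau$ be the projection of $Z-Z_0$ on $T_{Z_0}\Sigma$. Taylor's formula gives
\[
\sigma\Phi(Z,p)=p\cdot\tau+\tfrac12\gamma_\tau(p)+O(|\tau|^3).
\]
By Proposition \ref{prop:dual}, the quadratic form $\sigma[(1-\theta)\gamma_\tau(p_0)+\theta\gamma_\tau(p_1)-\gamma_\tau(p_\theta)]$ in $\tau$ is positive definite on $\eta^\perp$. This is uniform in $\theta$, by compactness. Write $\Phi_\theta=\Phi(Z,p_\theta)$. For small $\tau$ we then have, with some $a_0>0$,
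\[
(1-\theta)\Phi_0+\theta\Phi_1-\Phi_\theta\ge a_0|\tau|^2-C|\eta\cdot\tau||\tau|,\qquad |\Phi_1-\Phi_0|\ge|\eta\cdot\tau|-C|\tau|^2 .
\]
For $0<\delta\le\frac14$ we also have $\max(\Phi_0,\Phi_1)\ge(1-\theta)\Phi_0+\theta\Phi_1+\delta|\Phi_1-\Phi_0|$. Choose $\delta$ with $C\delta\le a_0/2$. Then $m\ge a_0|\tau|^2/2$ as soon as $C|\tau|\le\delta$.

\emph{Step 2: all $Z$.} Suppose that $m(Z,\theta)\le0$ for some $Z\in\Vb\setminus\{Z_0\}$. Then \eqref{mp} holds with $M=M(p_\theta)\in B$ and $M'=M(p_i)$, $i=0,1$, for the focus $Z$. It also holds for the focus $Z_0$. By Theorem \ref{thm:mp}(a), $m(\cdot,\theta)\le0$ along the whole R-segment for $M(p_\theta)$ from $Z_0$ to $Z$. This contradicts Step 1. So $m>0$ for $Z\neq Z_0$, and \eqref{growth} follows by compactness.

\emph{Step 3: comparison of measures.} For small $h>0$, let $E_h$ be the set of directions of the points $M(p)$ with $|p-p_\theta|<h$ for some $\theta\in[\frac14,\frac34]$. Then $\int_{E_h}f\ge h^{n-1}/C$.

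Let $X\in E_h$ be the direction of $M(p)$, and let $Z\in\Rm(X)$. The height $u(X)$ is at least that of $M(p)$, because the oval supports $\Gamma$. Since $H$ decreases in $u$,
\[
\sigma F_Z(M(p))\ge\sigma F_Z(\rho(X)X)\ge\sigma F_Z(M(p_i)),\qquad i=0,1 .
\]
Hence $m(Z,\theta)\le\Phi(Z,p)-\Phi(Z,p_\theta)\le Ch|Z-Z_0|$, where we used $\Phi(Z_0,\cdot)=0$. By \eqref{growth}, $|Z-Z_0|\le Ch$. Now \eqref{energy} gives $h^{n-1}\le Ch^n$, which is false for small $h$. So the sets $\Rm(X)$ are disjoint.

\emph{Step 4: the images are interior.} Let $X\in\Omega_0$ and $Z_0\in\Rm(X)$. We have shown that $\sigma F_{Z_0}|_\Gamma$ has a strict local maximum at $\rho(X)X$. So for every $Z\in\Sigma$ near $Z_0$, the function $\sigma F_Z|_\Gamma$ has a local maximum at a nearby point. By Lemma \ref{lem:locglob}, $Z\in\Vb$. Thus $Z_0$ lies in the interior of $\Vb$, which is $\V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
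We recall the results that we quote. Let $G(x,y,z)$ be smooth up to the boundary of a bounded set $\{x\in U,\ y\in V,\ z\in I(x,y)\}$, where $U,V\subset\R^n$ are domains and $I(x,y)$ are intervals. Suppose that $G_z<0$, and that $G(x,y,\cdot)$ always takes all values in a fixed interval $J$. Suppose also that the maps
\[
(y,z)\mapsto(G,G_x),\qquad x\mapsto G_y/G_z
\]
are injective with nonvanishing Jacobians. These are the conditions A1, A1* and A2 of \cite{T2}.

A function $u$ on a domain $\Omega\Subset U$ is strictly $G$-convex if at each point it has a support $G(\cdot,y,z)\le u$, with values in $J$, which touches it only at that point. The set of the parameters $y$ of the supports at $x$ is denoted by $Tu(x)$. A set of points $y$ is $G^*$-convex with respect to $(x,u)$ if the corresponding gradients $G_x$, taken with $G=u$, form a convex set.

\begin{quoted}
Let $u$ be strictly $G$-convex in $\Omega$.
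\begin{itemize}
\item[(a)] {\rm(\cite[Corollary 1]{R1}; see also \cite{GK}.)} Suppose that $V$ is $G^*$-convex with respect to each point of $U\times J$, and that the maximum principle \eqref{quasi} holds on $U$ for these base points. If $\lambda|E|\le|Tu(E)|\le\Lambda|E|$ for all Borel sets $E\subset\Omega$, with $\lambda,\Lambda>0$, then $u\in C^1(\Omega)$.
\item[(b)] {\rm(\cite[Theorem 3.4]{T2}.)} Suppose that $G$ satisfies A3w, that $Tu(\Omega)=\Omega^*\Subset V$ is a domain, and that $\int_Ef=\int_{Tu(E)}g$ for all Borel sets $E\subset\Omega$, with positive $f\in C^{1,1}(\overline\Omega)$, $g\in C^{1,1}(\overline{\Omega^*})$. Suppose that $\Omega^*$ is $G^*$-convex with respect to each point of the graph of $u$. Suppose finally that $u\in C(\overline\Omega)$, $u(\Omega)\Subset J$, $2\sup|G_x|\operatorname{diam}\Omega<|J|$, and that for each support the convex hull of $(G_y/G_z)(\Omega,y,z)$ lies in the range of $(G_y/G_z)(\cdot,y,z)$. Then $u\in C^3(\Omega)$, and $u$ is an elliptic solution of the associated Monge--Amp\`ere type equation.
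\end{itemize}
\end{quoted}

Assume (i). We take coordinates $x$ near $X_0$, and the coordinates $y=N(M_0,Z)$ on $V=\V$. Choose a ball $U$ about $X_0$ and intervals $J\Subset J'$ about $u_0$ such that $\overline{U\times J'}$ corresponds to a subset of $B$. Shrinking $U$, we may assume that the ovals through points of $U\times J$ have heights in $J'$ over $U$. Let $G$ be the function of Lemma \ref{lem:oval}(a), restricted to $G\in J'$.

Conditions A1, A1* and A2 follow from Lemma \ref{lem:oval}(b),(c), because $-G_y/G_z=H_y$ is the vector $\sigma p$ written in coordinates. The $G^*$-convexity of $V$ is $\Cn1$. The maximum principle and A3w follow from Theorem \ref{thm:mp}. On a small ball about $X_0$, the function $u$ is strictly $G$-convex by Proposition \ref{prop:strict}, and $Tu=\Rm$ by Lemma \ref{lem:locglob}. So \eqref{energy} and Theorem A(a) show that $u$ is $C^1$ near $X_0$.

Consequently $T$ is continuous and injective near $X_0$. By invariance of domain it is a homeomorphism onto a neighbourhood of $T(X_0)$. Let $\Omega^*$ be a ball of small radius about $T(X_0)$, and let $\Omega$ be its preimage under this homeomorphism. The maps $y\mapsto G_x$ are diffeomorphisms with uniform $C^2$ bounds for them and their inverses, so they send sufficiently small balls to convex sets. Thus $\Omega^*$ is $G^*$-convex with respect to the graph of $u|_\Omega$. The last group of hypotheses in Theorem A(b) holds because $\Omega$ shrinks to $X_0$ with the radius. Hence $u$ is $C^3$ near $X_0$ if $f,g$ are locally $C^{1,1}$. If they are smooth, Schauder estimates give $u\in C^\infty$.

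This proves (ii) and the last assertion of the theorem. Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:nec}. \qed

\begin{remark}
Suppose in addition that $\sigma\K>0$ for all the configurations \eqref{config}. Then the localised generating function satisfies the strict condition A3, and \cite[Theorems 1 and 2]{R2} apply. They give $u\in C^{1,1/(2n-1)}$ in $B$ for densities between two positive constants, and $u\in C^{2,\alpha}$ in $B$ for positive $C^\alpha$ densities, $0<\alpha<1$.
\end{remark}

\section{Special cases and examples}\label{sec:cases}

\subsection{Proof of Theorem \ref{thm:free}}
Let $M\in\Gamma\cap B$ with $X\in\U$. We first show that $N(M,\Rm(X))$ is convex. Take distinct $Z_0,Z_1\in\Rm(X)$, the R-segment $Z_\theta$ joining them, and any $M'\in\Gamma$.

By Lemma \ref{lem:refr}(a), $|\kappa s|\le|D|$. So the vector $(|D|^2-\kappa^2s^2,\ |D|^2-s^2)$ lies in the closed cone generated by the vectors $(1,q)$, $q\in I_\kappa$. By \eqref{identity} and \eqref{allq}, $\sigma P/r$ is convex in $\theta$. The factor $t+t'-\kappa s\ge|D|-\kappa s$ is nonnegative. It can vanish only if $Z_\theta$ lies on the segment $[M,M']$, which by $\Hy3$ happens for at most one $\theta$. Since $\sigma\phi\le0$ at $\theta=0,1$, we get $\sigma P\le0$ on $[0,1]$. Hence $\sigma\phi\le0$ on $[0,1]$, by continuity. As $M'$ was arbitrary, $Z_\theta\in\Rm(X)$.

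Now fix $M_0\in\Gamma\cap B$ with $X_0\in\U$. Let $\U'\Subset\U$ be a cap about $X_0$, so small that $M_0$ is proper for the aperture $\U'$ and that the part $\Gamma'$ of $\Gamma$ over $\overline{\U'}$ lies in $B$. By Lemma \ref{lem:locglob}, the imaging maps of $\Gamma'$ and $\Gamma$ agree on $\U'$. So $\Gamma'$ satisfies \eqref{energy}. The points near $M_0$ are proper for $\U'$, and they satisfy $\Cn2$ because $q(M,M')\in I_\kappa$. Thus Section \ref{sec:reg} applies to $\Gamma'$.

The function $\K$ is increasing in $q$ if $0<\kappa<1$, and decreasing if $\kappa>1$. Hence for $\kappa>0$ its maximum over $I_\kappa$ is at $q=1$, and for $0<\kappa<1$ its minimum is at $q=0$. Since $Z=\rho X+tY$, this gives \eqref{inner} and \eqref{outer}.

Finally, let $\sigma=-1$, $\kappa>0$ and $n\ge3$. We know that \eqref{outer} implies $\Cn2$, which implies A3w. For any $\tau\neq0$ there is $\xi\ne0$ in $\R^{n+1}$ orthogonal to $X$, $Y$ and $\tau$. It satisfies \eqref{config} with $q_\xi=1$. So A3w implies \eqref{outer}. \qed

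\subsection{Proof of Theorem \ref{thm:ex}}
Let $e=e_{n+1}$ and $Z_0=2e$, and let $\mathcal O$ be the oval through $e$ with focus $Z_0$. Let $\Sigma$ be the sphere through $Z_0$ with $\nu(Z_0)=e$ and $\II(\tau,\tau)=k|\tau|^2$, where $k>0$ will be chosen. The pairs $(M,Z_0)$ are admissible for $M$ near $e$, whatever $k$ is. The target $\V$ will be a small cap about $Z_0$. Such caps satisfy $\Cn1$ for all $M$ in any given compact set of points admissible with $Z_0$, since the maps $N(M,\cdot)$ are uniformly smooth local diffeomorphisms.

(a) Let $M_0=e$, and let $\U$ be a small cap about $e$. For unit $\tau$,
\[
\K(M_0,Z_0,\tau,q)=\frac\kappa{1-\kappa}(1+q)-k .
\]
Every $\xi$ in \eqref{config} is orthogonal to $X=e$, so $q_\xi=1$. Take an admissible $M'\in\mathcal O\setminus\{M_0\}$ over $\U$. Then $|M'|\ne1$, because the unit spheres about $O$ and $Z_0$ meet only at $e$. Hence $q'=q(M_0,M')<1$. Choose
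\[
\frac{\kappa(1+q')}{1-\kappa}<k<\frac{2\kappa}{1-\kappa}.
\]
If $\V$ is small, then $M_0$ is proper, and $\Cn1$ and the strict MTW condition hold in a ball $B$ about $M_0$. Since $n\ge2$, there is a unit $\tau\in T_{Z_0}\Sigma$ orthogonal to $Y'-Y$. So $\Cn2$ fails at $M_0$, and Proposition \ref{prop:nec} gives a singular point in $B$.

(b) Let $\mathcal C\subset\mathcal O$ be a small circle about the vertical axis, close to $e$. For $M\in\mathcal C$ and unit $\tau$,
\[
\K(M,Z_0,\tau,q)=\big(1-(Y\cdot\tau)^2\big)(a+bq)-k,
\]
where $a,b>0$ do not depend on $M$ or $k$. In \eqref{config} we have $q_\xi\le1$. Equality forces $X\cdot\xi=Y\cdot\xi=0$, so that $\xi$ is normal to the vertical plane through $O$ and $M$. In that case the horizontal vector $\tau$ lies in this plane, and $Y\cdot\tau\neq0$ because $Y$ is not vertical. By compactness, the maximum $k_0$ of $(1-(Y\cdot\tau)^2)(a+bq_\xi)$ over all these configurations is less than $a+b$.

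Choose $k_0<k<a+b$. Then the strict MTW condition for $\sigma=-1$ holds at $(M,Z_0)$ for all $M\in\mathcal C$. So it holds, together with $\Cn1$, in a fixed neighbourhood $B$ of $\mathcal C$ for every sufficiently small $\V$.

Let $M_0,M'$ be opposite points of $\mathcal C$, and let $\tau$ be a unit normal to their vertical plane. Then $Y\cdot\tau=Y'\cdot\tau=0$ and $q(M_0,M')=1$, so $\K=a+b-k>0$. Let $\U$ be a thin annulus about the radial projection of $\mathcal C$, and take $\V$ small. Then $M_0$ is proper and $\Cn2$ fails at $M_0$. By Lemma \ref{lem:refr}(c), every refractor through $M_0$ lies in $B$. Proposition \ref{prop:nec} completes the proof. \qed

\subsection{Flat screens and small lenses}

\begin{remark}
Let $\Sigma$ be a hyperplane with $Z\cdot\nu>0$, and let $\kappa>1$, as for light passing from glass to air. Then $\K<0$ for all $\tau\ne0$ and $q\in I_\kappa$. For smooth positive data, solutions of type $-1$ are therefore smooth in every open subset of $\A$ on which $\Cn1$ holds. For type $1$, which is the type constructed in \cite{GH}, singularities occur arbitrarily near every proper point, for suitable smooth positive $g$.
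\end{remark}

\begin{remark}\label{rem:small}
Suppose that $\Hy1$--$\Hy3$ hold in the limit $M=O$, that is, with $Y=Z/|Z|$ and for all $X\in\Ub$. For small $\rho$, the points $\rho X$ then lie in $\A$, and $|c-\kappa|$ is bounded below. So $\eps(|Z|-F_Z(\rho X))$ is comparable to $\rho$, uniformly in $X$ and $Z$. Hence all points near $O$ in the cone over $\U$ are proper, and $\rho'$ is comparable to $\rho$ along the ovals through them.

Since $|F_Z(\rho X)-F_Z(\rho X')|\le\rho|X-X'|$, we also have $|M-M'|\le C\rho|X-X'|$ along these ovals. Therefore
\[
q(M,M')\ge\frac{\rho\rho'|X-X'|^2}{|M-M'|^2}\ge\frac1C ,
\]
and the term $q\,Y\cdot\nu/\rho$ dominates in \eqref{defK} as $\rho\to0$. Thus near the source, whatever the curvature of the receiver, $\Cn2$ holds for $\sigma=\operatorname{sign}(\kappa(1-\kappa))$ and fails for the other type. For the first type, R-convexity alone is necessary and sufficient for smoothness there.
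\end{remark}

\end{document}
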